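\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\stmod}{\mathsf{stmod}}
\newcommand{\hmf}{\mathsf{hmf}}
\newcommand{\LG}{\mathsf{LG}}

\title[Hopf algebras and matrix factorisations]
{Every isolated hypersurface singularity occurs in the stable category
of a Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
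Let $f$ be a power series with an isolated critical point over an
algebraically closed field of positive characteristic. We construct a finite
dimensional Hopf algebra whose stable module category, at a generic point of
its support variety, is the monoidal category of matrix factorisations of
$f(x')-f(x)$. As a consequence, projectivity of modules over Hopf algebras
cannot in general be detected by monoidal functors to categories of finite
representation type, even where supports satisfy the tensor product property.
\end{abstract}

\section{Introduction}

Support varieties are most useful when the stable module category is simple
near each of their points. For a restricted Lie algebra, every closed point is
detected by restriction to a Hopf subalgebra $k[t]/(t^p)$ \cite{FPa}. This is
a monoidal functor to a category with finitely many indecomposable objects,
and the tensor product property follows at once. Friedlander and Pevtsova
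\cite{FPe} extended the method to finite group schemes, and Balmer, Krause and
Stevenson \cite{BKS} interpreted such functors as residue fields.

For noncocommutative Hopf algebras, Benson and Witherspoon \cite{BW} showed
that the tensor product property can fail; see also \cite{PW}. Their examples
are assembled from copies of a group algebra, and the failure comes from a
finite group permuting the points of its variety. This leaves open what can
happen \emph{at} a point. Nakano, Vashaw and Yakimov \cite{NVY2} describe the
search for rank varieties for Hopf algebras as a long-standing problem, and
propose to use tensor functors attached to homological primes.

We show that the behaviour at a single point is as varied as singularity
theory. We construct finite dimensional Hopf algebras $A$ with finitely
generated cohomology and two simple modules, and open subsets $U$ of their
support varieties, with the following properties.

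\begin{itemize}
\item Over $U$, modules are Fourier--Mukai kernels on the singularity category
of any prescribed isolated hypersurface singularity, and the tensor product is
composition of kernels.
\item The resulting monoidal categories vary in continuous families.
\item Supports see none of this. The tensor product property holds on $U$, and
each closed point of $U$ supports just one nonzero thick subcategory.
\item Unless the singularity has finite representation type, no monoidal
homological functor with values of finite length detects a closed point of $U$.
\end{itemize}

To be precise, let $k$ be algebraically closed of characteristic $p>0$. Let
$f\in(x)^2\subset k[[x]]$ be a power series in finitely many variables whose
Jacobian algebra $J=k[[x]]/(\partial f)$ is finite dimensional. Write
$\hmf(f)$ for the homotopy category of finite rank matrix factorisations of
$f$, and $D$ for the $\Z/2$-graded dg algebra of endomorphisms of the
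stabilised residue field. For a commutative $k$-algebra $S$, put
\[ \LG_S(f)=\mathsf{Perf}(D\ot D^{\rm op}\ot S). \]
Its monoidal product $*$ is the derived tensor product over $D\ot S$. When $S$
is a field, this is the category of matrix factorisations of $f(x')-f(x)$
under composition \cite{D}, known as the category of Landau--Ginzburg defects
\cite{KR,CM}.

\begin{thm}\label{main}
For every such $f$ there are a finite dimensional Hopf algebra $A$ with
finitely generated cohomology, a class $\sigma\in H^*(A,k)$ of positive even
degree, and an equivalence of monoidal triangulated categories
\[ \stmod(A)[\sigma^{-1}]^\natural\;\simeq\;\LG_S(f),
   \qquad S=k[\beta_1,\dots,\beta_n], \]
for some $n$. Here $\natural$ denotes idempotent completion. The open subset
$U=\{\sigma\ne0\}$ of the support variety of $A$ is $\Spec(J\ot S)$.
In particular, the idempotent completed localisation of $\stmod(A)$ at the
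generic point of $U$ is $\LG_{k(\beta_1,\dots,\beta_n)}(f)$.
\end{thm}

The closest earlier work is that of Negron and Pevtsova \cite{NP}, who detect
supports for integrable Hopf algebras in singularity categories of
noncommutative hypersurfaces. Here the singularity is prescribed in advance,
and the whole local category is identified together with its tensor product.
The functor we use combines the Koszul duality between Clifford algebras and
quadrics \cite{BEH} with Eisenbud's cohomology operators \cite{E}.

We do not settle the finite generation conjecture of Etingof and Ostrik
\cite{EO} or the conjectural description of the spectrum in \cite{NVY1}.
Theorem~\ref{nofield} shows that the latter cannot be proved by detecting
every point in a monoidal residue field of finite type. It does not exclude
detection by functors that ignore the tensor product.

The Hopf algebras are defined in Section~\ref{hopf}, and their cohomology is
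studied in Section~\ref{support}. Theorem~\ref{main} is proved in
Section~\ref{mf}. Section~\ref{fields} contains consequences and examples.

\section{The Hopf algebra of a cubic}\label{hopf}

In this section and the next, $f\in(x)^2\subset k[x_1,\dots,x_n]$ is a
polynomial of degree at most three with an isolated critical point at $0$, and
$q>2$ is a power of $p$. Lemma~\ref{cubic} will show that the bound on the
degree costs nothing.

Let $V=k^{n+1}$, with coordinates $v_0,\dots,v_n$, and put
$\bar v=(v_1/v_0,\dots,v_n/v_0)$. For $a=(a_1,\dots,a_n)$, the difference
$f(x+a)-f(x)$ has degree at most two in $x$. Hence
\[ Q_a(v)=v_0^2\bigl(f(\bar v+a)-f(\bar v)\bigr) \]
is a quadratic form on $V$ with coefficients in $k[a]$. Writing
$a\cdot v=(v_0,v_1+v_0a_1,\dots,v_n+v_0a_n)$, we have
\begin{equation}\label{cocycle}
 Q_{a'+a''}(v)=Q_{a'}(a''\cdot v)+Q_{a''}(v).
\end{equation}

Let $\widetilde B$ be the Clifford algebra of $Q_a$ over $k[a]$. It has even
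central generators $a_1,\dots,a_n$ and odd generators $e_0,\dots,e_n$, with
relations
\[ c(v)^2=Q_a(v),\qquad\text{where } c(v)=\textstyle\sum_{i=0}^n v_ie_i. \]
It is free of rank $2^{n+1}$ over $k[a]$. Put
\[ I=(a_1^q,\dots,a_n^q)\widetilde B,\qquad B=\widetilde B/I,\qquad
   K=k[a]/(a_1^q,\dots,a_n^q)\subset B. \]

\begin{prop}
The algebra $B$ is a local Hopf superalgebra in which $a_1,\dots,a_n$ and
$e_1,\dots,e_n$ are primitive, and
\[ \Delta(e_0)=e_0\ot1+\sum_{i=1}^ne_i\ot a_i+1\ot e_0. \]
\end{prop}

\begin{proof}
Use single and double primes for the two factors of the super tensor product
$B\ot B$. The formulas say that $\Delta c(v)=c'(a''\cdot v)+c''(v)$. The two
summands anticommute, so the square is $Q_{a'+a''}(v)$ by \eqref{cocycle}.
Also $(a_i'+a_i'')^q=0$. Thus $\Delta$ is an algebra homomorphism.
Coassociativity is immediate on generators. Since $Q_0=0$, sending all
generators to zero defines a counit $\varepsilon$.

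The quotient of $B$ by the nilpotent ideal $(a)$ is the exterior algebra
$\Lambda V$, so $\ker\varepsilon$ is nilpotent. Therefore
$\mathrm{id}-\varepsilon$ is nilpotent under convolution, and $\mathrm{id}$
has a convolution inverse, the antipode.
\end{proof}

Let $A$ be the ordinary Hopf algebra whose modules are the $\Z/2$-graded
$B$-modules with their super tensor product. For odd $p$ it is the
bosonisation of $B$. For $p=2$ it is the smash product of $B$ with the algebra
of functions on $\Z/2$. It has dimension $2^{n+2}q^n$, and its simple modules
are $k$ and the odd line $\Pi$.

The subalgebra $K$ is a central Hopf subalgebra of $A$. It is the coordinate
ring of an infinitesimal group acting on $V$, which plays the part of the
finite group $L$ in \cite{BW}. The new ingredient is the cocycle $Q$.

We shall need the contraction with $v_0$. This is the odd $k[a]$-linear
derivation $\iota$ of $\widetilde B$ with $\iota(c(v))=v_0$. If $c(v)$ also
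denotes left multiplication, then
\begin{equation}\label{iota}
 \iota^2=0,\qquad \iota\,c(v)+c(v)\,\iota=v_0.
\end{equation}

\section{Support varieties}\label{support}

Put $V_A=\Proj H^{\rm ev}(A,k)$. For a finite dimensional module $M$, let
$V_A(M)\subseteq V_A$ be the support of $\Ext^*_A(M,M)$. When cohomology is
finitely generated, $V_A(M)$ is empty exactly when $M$ is projective, and
every closed subset of $V_A$ is the variety of a module \cite{BPW}.

We use two kinds of cohomology classes. A linear form $\lambda$ on $V$ defines
a module $E_\lambda$ with an even basis vector $m_0$ and an odd one $m_1$, on
which $a$ acts as zero, $c(v)m_0=\lambda(v)m_1$ and $c(v)m_1=0$. This gives a
class $\lambda\in\Ext^1_A(k,\Pi)$. Products of pairs of such classes give the
inflation map from
\[ H^*(A/(a),k)=k[v_0,\dots,v_n]^{\rm ev},\qquad |v_i|=1, \]
to $H^*(A,k)$.

Next let $\n$ be the augmentation ideal of $\widetilde B$. Then $I/I\n$ is a
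trivial module with basis $a_1^q,\dots,a_n^q$. Splicing the exact sequences of
$A$-modules
\begin{equation}\label{splice}
 0\to I/I\n\to\n/I\n\to\n/I\to0,\qquad 0\to\n/I\to B\to k\to0
\end{equation}
gives classes $b_1,\dots,b_n\in H^2(A,k)$. The corresponding sequences for
$k[a]\to K$ map to \eqref{splice}, inducing the identity on the two ends of the
splice. So the $b_i$ restrict to the usual polynomial generators of
\[ H^*(K,k)=\Lambda(\xi_1,\dots,\xi_n)\ot k[b_1,\dots,b_n], \]
where $\xi_i\in H^1(K,k)$ is dual to $a_i$.

Choose $g\in k[x]$ which is nonzero at $0$ and vanishes at all other critical
points of $f$. Choose $m$ with $2m>\deg g$, and put
\[ \sigma=v_0^{2m}g(\bar v)\in H^{2m}(A,k). \]
Since $v_0^2$ divides $\sigma^2$, inverting $\sigma$ also inverts $v_0^2$.

\begin{prop}\label{coh}
The ring $H^*(A,k)$ is finitely generated, and $\Ext_A^*(M,N)$ is a finitely
generated module over it for all finite dimensional $M,N$.

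The ring $H^*(A,k)[\sigma^{-1}]$ vanishes in odd degrees. If
$r_1(x),\dots,r_\mu(x)$ are monomials forming a basis of $J$, then its degree
zero part is spanned by $r_1(\bar v),\dots,r_\mu(\bar v)$ over
$k[b_1/v_0^2,\dots,b_n/v_0^2]$.
\end{prop}

\begin{proof}
As $K$ is central, the Lyndon--Hochschild--Serre spectral sequence is a
spectral sequence of algebras
\begin{equation}\label{lhs}
 E_2=k[v]^{\rm ev}\ot\Lambda(\xi)\ot k[b]\;\Longrightarrow\;H^*(A,k).
\end{equation}
The $E_2$ page is finite over the ring $k[v]^{\rm ev}\ot k[b]$ of permanent
cycles. The same holds with coefficients in $\Pi$, where the first factor is
replaced by the odd polynomials. Finite generation follows by induction on the
length of the coefficient module $\Hom_k(M,N)$.

The transgression $d_2(\xi_i)$ is, up to sign, the class of the first order
deformation of $\Lambda V$ in the direction $a_i$. Modulo $(a)^2$, the
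relations of $B$ read
\[ c(v)^2=\sum_i a_i\,v_0^2(\partial_if)(\bar v). \]
Hence $d_2(\xi_i)=\pm v_0^2(\partial_if)(\bar v)$. The partial derivatives of
$f$ have no common zero on $\{g\neq0\}$ except the origin, so their Koszul
complex over $k[x,g^{-1}]$ is a resolution of $J$. Therefore
\[ E_3[\sigma^{-1}]=J\ot k[v_0^{\pm2},b_1,\dots,b_n]. \]
This lies in even degrees and is generated by permanent cycles. Multiplication
by $\sigma$ preserves the filtration of $H^*(A,k)$ by fibre degree. So the
induced increasing filtration of $H^*(A,k)[\sigma^{-1}]$ is exhaustive and
bounded below, with associated graded ring $E_\infty[\sigma^{-1}]$. Induction
on the fibre degree proves the remaining statements.
\end{proof}

We write $\stmod(A)[\sigma^{-1}]$ for the Verdier quotient by the thick
subcategory generated by the cones of the maps $\sigma\ot M$. Its graded
morphism groups are those of $\stmod(A)$ with $\sigma$ inverted
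\cite{Bal,BIK}. They are also the groups $\Ext^*_A(M,N)[\sigma^{-1}]$, because
$\sigma$ has positive degree.

Tensoring with $\Pi$ on either side is parity change, and every module is
filtered by $k$ and $\Pi$. Thus a thick subcategory closed under parity change
is a two-sided ideal. In particular, $\stmod(A)[\sigma^{-1}]$ is monoidal.

\section{An action on matrix factorisations}\label{mf}

For the moment, let $f$ be any power series as in the introduction. We use the
following results of Dyckerhoff \cite{D}.

\begin{enumerate}
\item[(D1)] The stabilised residue field generates $\hmf(f)$ as a thick
subcategory, and $\hmf(f)\simeq\mathsf{Perf}(D)$. This is a Krull--Schmidt
category with finite dimensional morphism spaces.
\item[(D2)] There is an equivalence $\LG_k(f)\simeq\hmf(f(x')-f(x))$. The
diagonal bimodule $\one$ is perfect and corresponds to the stabilised diagonal.
\item[(D3)] The endomorphism complex of $\one$ is quasi-isomorphic to the
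Koszul complex of the $\partial_if$, which form a regular sequence by our
hypothesis. Thus multiplication by power series identifies $\End^*(\one)$ with
$J$, placed in even degree.
\end{enumerate}

We also need a well known consequence of (D1); compare \cite{T}.

\begin{lemma}\label{simple}
Every nonzero object of $\hmf(f)$, or of $\LG_k(f)$, generates that category
as a thick subcategory. The unit generates $\LG_S(f)$, and has graded
endomorphism ring $J\ot S$.
\end{lemma}

\begin{proof}
Let $X\ne0$ be a matrix factorisation whose differential vanishes modulo the
maximal ideal $\mathfrak m$. The tensor product of $X$ with the Koszul complex
on the variables lies in the thick subcategory generated by $X$. It is the
stabilisation of $X/\mathfrak mX$, a nonzero sum of shifts of the stabilised
residue field. Now apply (D1) to $f$ and to $f(x')-f(x)$. The last statement
follows from this and (D3) by extension of scalars.
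\end{proof}

The next lemma is Tougeron's. We give the proof because we need it over a base
ring in positive characteristic.

\begin{lemma}\label{tougeron}
If $h\in(x)(\partial f)^2\subset S[[x]]$, then some change of variables over
$S$ preserving the ideal $(x)$ takes $f$ to $f+h$.
\end{lemma}

\begin{proof}
Write $h=\sum h_{ij}\,\partial_if\,\partial_jf$ with $h_{ij}\in(x)$, and
\[ f(x+\delta)=f(x)+\sum\delta_i\,\partial_if
   +\sum\delta_i\delta_j\,R_{ij}(x,\delta). \]
Put $\delta_i=\sum_jT_{ij}\partial_jf$. It suffices to solve the matrix
equation $T+T^{t}R(x,\delta)T=(h_{ij})$. Successive approximation in the
$(x)$-adic topology gives a solution with entries in $(x)$. Then
$\delta_i\in(x)^2$, so $x\mapsto x+\delta$ is an automorphism.
\end{proof}

\begin{lemma}\label{cubic}
It suffices to prove Theorem~\ref{main} for polynomials of degree at most
three.
\end{lemma}

\begin{proof}
The ideal $(x)(\partial f)^2$ contains a power of $(x)$, so by
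Lemma~\ref{tougeron} we may assume that $f$ is a polynomial. Suppose that it
has a term $x_ix_jr$ of degree $d>3$. Adjoin variables $y,z$ and put
\[ f'=f+(y+r)(z-x_ix_j). \]
This replaces $x_ix_jr$ by $zr+yz-yx_ix_j$, whose terms have degrees $d-1$,
$2$ and $3$. After a change of variables, $f'$ is $f+yz$. So $J$ is unchanged,
and by Kn\"orrer periodicity \cite{K} the Morita class of $D$ is unchanged.
Indeed, in any characteristic $D$ is replaced, up to quasi-isomorphism, by its
tensor product with the Clifford algebra $\End(k^{1|1})$ of the hyperbolic
plane. Finitely many such steps remove all terms of degree greater than three.
\end{proof}

\emph{From now on $f$ has degree at most three, and $q>2$ is a power of $p$ so
large that $x_i^q\in(x)(\partial f)^2\subset k[[x]]$ for all $i$.} Put
\[ S=k[\beta_1,\dots,\beta_n],\qquad
   f_\beta=f+\sum_i\beta_ix_i^q\in S[[x]]. \]
By Lemma~\ref{tougeron}, the dg categories of matrix factorisations of
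$f_\beta$ and of $f$ over $S[[x]]$ are isomorphic. Let $\kappa$ be the
factorisation of $f_\beta$ corresponding to the scalar extension of the
stabilised residue field. Its endomorphism algebra is $S[[x]]\ot_{k[[x]]}D$.
This is quasi-isomorphic to $S\ot D$, since $S[[x]]$ is flat over $k[[x]]$ and
$H^*(D)$ has finite length.

Let $\mathcal N$ be the full dg subcategory on the thick closure of $\kappa$.
By Morita invariance and Lemma~\ref{simple}, $\LG_S(f)$ is the thick
subcategory generated by the diagonal in the derived category of $S$-linear
$\mathcal N$-bimodules. The Jacobian ideal does not depend on coordinates, and
$\partial_if_\beta=\partial_if$. So multiplication by power series gives
\begin{equation}\label{end}
 \End^*(\one)=S[[x]]/(\partial f)=J\ot S.
\end{equation}

For a finite dimensional $A$-module $M$ and $N\in\mathcal N$, define
$\Phi_M(N)$ to be $M\ot N$, with $x_i$ acting as $a_i\ot1+1\ot x_i$ and with
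differential
\[ d=c(1,x)+1\ot d_N,\qquad\text{where }
   c(1,x)=e_0\ot1+\sum_{i=1}^ne_i\ot x_i. \]
The usual sign rule applies. Power series act because the $a_i$ are nilpotent.

\begin{prop}
This construction gives an exact monoidal functor
$\Phi\colon\stmod(A)\to\LG_S(f)$.
\end{prop}

\begin{proof}
The two summands of $d$ anticommute, and $(x_i+a_i)^q=x_i^q$. Hence
\[ d^2=Q_a(1,x)+f_\beta(x)=f_\beta(x+a). \]
A composition series of $M$ filters $\Phi_M(N)$ by copies of $N$ and $N[1]$.
Thus $\Phi_M(N)$ is free over $S[[x]]$ and lies in $\mathcal N$, and $\Phi_M$
is an $S$-linear dg endofunctor.

On both $\Phi_M(\Phi_{M'}(N))$ and $\Phi_{M\ot M'}(N)$, the variable $x_i$
acts as $a_i'+a_i''+x_i$ and the differential is
\[ e_0'+\sum e_i'(a_i''+x_i)+e_0''+\sum e_i''x_i+d_N. \]
So $\Phi_M\Phi_{M'}=\Phi_{M\ot M'}$, and $\Phi_k$ is the identity.

Let $\Phi(M)$ be the bimodule $\Hom(-,\Phi_M(-))$. Passing from dg functors to
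bimodules takes composition to $*$, so $\Phi$ is monoidal. A short exact
sequence of modules gives sequences of factorisations which split over
$S[[x]]$, and hence a short exact sequence of bimodules. Therefore $\Phi$
extends by totalisation to an exact monoidal functor on the bounded derived
category of $A$. Its values lie in the thick closure of $\one$.

Finally, \eqref{iota} shows that $\iota$ is a contracting homotopy for
$\Phi_B$. So $\Phi$ kills projective modules and factors through $\stmod(A)$.
\end{proof}

Since $\Phi(\Pi)=\one[1]$ and $\LG_S(f)$ is $2$-periodic, $\Phi$ takes the
classes of Section~\ref{support} to elements of the ring \eqref{end}.

\begin{lemma}\label{classes}
We have $\Phi(\lambda)=\pm\lambda(1,x)$ for $\lambda\in V^*$, with a sign
independent of $\lambda$, and $\Phi(b_i)=\pm\beta_i$.
\end{lemma}

\begin{proof}
By its definition, $\Phi(E_\lambda)$ is, up to shift, the cone of
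multiplication by $\lambda(1,x)$. This proves the first statement.

For the second, we extend the construction to certain modules which are not
killed by $I$. Let $Y\subset X$ be two members of the chain of left ideals
\[ I^2\subset I\n\subset I\subset\n\subset\widetilde B. \]
Each member is stable under the operators $a_i^q\iota$, since these map
$\widetilde B$ into $I$ and $I$ into $I^2$. On $(X/Y)\ot N$ put
\[ d'=d+\Bigl(\sum_i\beta_ia_i^q\Bigr)\iota. \]
By \eqref{iota},
\[ (d')^2=Q_a(1,x)+f_\beta(x)+\sum_i\beta_ia_i^q=f_\beta(x+a). \]
As before we obtain a dg endofunctor of $\mathcal N$, and a bimodule
$\Phi'(X/Y)$. On $\n/I$ and on $I/I\n$ the correction term vanishes, so
$\Phi'=\Phi$ for these two modules.

The operator $\iota$ acts on $I/I^2$ and contracts $\Phi'(I/I^2)$. Hence
$\Phi'(\n/I^2)\to\Phi(\n/I)$ is a quasi-isomorphism. It factors through
$\Phi'(\n/I\n)$, so the extension
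\begin{equation}\label{prime}
 0\to\Phi(I/I\n)\to\Phi'(\n/I\n)\to\Phi(\n/I)\to0
\end{equation}
has zero connecting map in the derived category.

Now apply $\Phi$ to the first sequence in \eqref{splice}. The result has the
same underlying graded bimodules as \eqref{prime}. The two middle
differentials differ by the closed odd map
\[ (\beta_1\varepsilon\iota,\dots,\beta_n\varepsilon\iota)\colon
   \Phi(\n/I)\to\Phi(I/I\n)=\one^{\oplus n}. \]
So the Baer difference of the two extensions is the cone sequence of this map.
It follows that $\Phi$ takes the class of the first sequence in \eqref{splice}
to $\pm(\beta_i\varepsilon\iota)_i$.

The middle term of $0\to\Phi(\n/I)\to\Phi(B)\to\one\to0$ is contracted by
$\iota$. Its connecting map is therefore an isomorphism, with inverse
$\pm\varepsilon\iota$. Composing the two connecting maps gives
$\Phi(b_i)=\pm\beta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
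By Lemma~\ref{classes}, $\Phi(\sigma)=\pm g(x)$, which is a unit of $J$. So
$\Phi$ induces an exact monoidal functor on $\stmod(A)[\sigma^{-1}]$. Consider
the maps
\[ \bigl(H^*(A,k)[\sigma^{-1}]\bigr)^j\longrightarrow\Hom(\one,\one[j]). \]
For odd $j$ both sides vanish. For $j=0$, Proposition~\ref{coh} says that the
left side is spanned over $k$ by the products of the $r_l(\bar v)$ with
monomials in the $b_i/v_0^2$. By Lemma~\ref{classes} these products are sent
bijectively to a $k$-basis of $J\ot S$. So the map is an isomorphism for
$j=0$, and multiplication by powers of $v_0^2$ gives the same for all even $j$.

In $\stmod(A)[\sigma^{-1}]$ the map $v_0\colon k\to\Pi[1]$ is invertible,
because $v_0^2$ is. Hence $k$ generates this category, and $\Phi$ is fully
faithful on it. Its image contains $\one$, which generates the idempotent
complete category $\LG_S(f)$ by Lemma~\ref{simple}. This gives the
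equivalence. The case $j=0$ identifies $U$, and inverting the nonzero elements
of $S$ gives the statement about the generic point.
\end{proof}

\section{Ideals and residue fields}\label{fields}

We identify closed points $u\in U$ with maximal ideals of $S$. Write
$i^*\colon\LG_S(f)\to\LG_k(f)$ for derived reduction modulo $u$, and $i_*$ for
restriction of scalars along $S\to S/u$. Let $\stmod_u(A)$ be the thick ideal
of modules $M$ with $V_A(M)\subseteq\{u\}$.

\begin{prop}\label{ideals}
\begin{enumerate}
\item[\rm(i)] For all $M,N$ we have
$V_A(M\ot N)\cap U=V_A(M)\cap V_A(N)\cap U$.
\item[\rm(ii)] Every nonzero object of $\stmod_u(A)$ generates it as a thick
subcategory.
\item[\rm(iii)] There is an exact functor $\Psi\colon\LG_k(f)\to\stmod_u(A)$,
killing no nonzero object, with natural isomorphisms
\[ \Psi(X)\ot\Psi(Y)\cong\Lambda^*(k^n)\ot\Psi(X*Y). \]
Here tensoring with a graded vector space means taking a sum of shifts.
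\end{enumerate}
\end{prop}

\begin{proof}
The set $V_A(M)\cap U$ is the support of the finitely generated $S$-module
$\End^*(\Phi M)$. The functor $i_*i^*$ is the tensor product with the Koszul
resolution of $S/u$. So Nakayama's lemma shows that $u\in V_A(M)$ if and only
if $i^*\Phi(M)\ne0$. The functor $i^*\Phi$ is monoidal. If $X*Y=0$ in
$\LG_k(f)$ and $X\ne0$, then $X$ generates $\one$ by Lemma~\ref{simple}, and
so $Y=0$. This proves (i).

The class $\sigma$ acts invertibly on $\stmod_u(A)$, since the cone of its
action on an object has empty variety. Thus $\Phi$ is fully faithful on
$\stmod_u(A)$. This category is nonzero and idempotent complete, so its
essential image is a nonzero thick subcategory.

Let $Y\ne0$ lie in that image. A power of $u$ annihilates $Y$, so $Y$ and the
Koszul object $i_*i^*Y$ generate the same thick subcategory. By
Lemma~\ref{simple}, this is the thick subcategory generated by $i_*\one$.
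This proves (ii), and shows that the image contains $i_*X$ for every $X$.

Define $\Psi=\Phi^{-1}i_*$. The isomorphisms in (iii) come from
$S/u\ot_S^{\mathbf L}S/u\cong\Lambda^*(k^n)\ot S/u$.
\end{proof}

For $P,P'\in\hmf(f)$, let $P\boxtimes P'^\vee\in\LG_k(f)$ be the bimodule of
the functor $\Hom^*(P',-)\ot P$, and put $M_{P,P'}=\Psi(P\boxtimes P'^\vee)$.
These finite dimensional $A$-modules multiply like matrices of rank one: there
are natural stable isomorphisms
\begin{equation}\label{units}
 M_{P,N}\ot M_{N',P'}\cong\Lambda^*(k^n)\ot\Hom^*(N,N')\ot M_{P,P'}.
\end{equation}

Call a homological functor $h$ from $\stmod(A)$ to an abelian category
\emph{compatible with tensor products} if $h(\phi)=0$ implies
$h(\mathrm{id}_M\ot\phi)=0$, for all morphisms $\phi$ and modules $M$. Every
monoidal homological functor has this property.

\begin{thm}\label{nofield}
Let $h$ be compatible with tensor products, and suppose that $h$ does not
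vanish on $\stmod_u(A)$. Then for any nonzero $P\in\hmf(f)$, the functor
\[ F(N)=h(M_{N,P}) \]
is faithful on $\hmf(f)$. If moreover the values of $h$ have finite length,
then $\hmf(f)$ has only finitely many indecomposable objects up to isomorphism.
\end{thm}

\begin{proof}
Shifts are tensor products with shifts of $k$, so the objects killed by $h$
form a thick subcategory. By Proposition~\ref{ideals}(ii), $h(M_{P,P})\ne0$.

Let $\phi\colon N\to N'$ be nonzero. Under \eqref{units}, the morphism
$M_{P,N}\ot M_{\phi,P}$ becomes
$\Lambda^*(k^n)\ot\Hom^*(N,\phi)\ot M_{P,P}$. The linear map $\Hom^*(N,\phi)$
sends $\mathrm{id}_N$ to $\phi\neq0$. So the identity of $M_{P,P}$ factors
through this morphism, and $h$ does not kill it. By compatibility,
$F(\phi)\neq0$.

Now suppose that $F(P)$ has finite length, where $P$ is the sum of the
stabilised residue field and its shift. Let $\phi\colon N\to P$ and
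$\phi'\colon N'\to P$ be morphisms, and let $\pi$ be the map from $P$ to the
cone of $\phi'$. Since $F$ is homological and faithful,
\[ \operatorname{im}F(\phi)\subseteq\operatorname{im}F(\phi')
   \iff F(\pi\phi)=0\iff\pi\phi=0
   \iff\phi\text{ factors through }\phi'. \]
Hence chains of finitely generated subfunctors of $\Hom(-,P)$ have bounded
length. The successive quotients of a maximal chain are simple functors. On a
Krull--Schmidt category, a simple functor is nonzero on just one isomorphism
class of indecomposables. So only finitely many indecomposables have a nonzero
map to $P$. By (D1), all of them do.
\end{proof}

Buchweitz, Greuel and Schreyer \cite{BGS} proved that a hypersurface with
finitely many indecomposable matrix factorisations is a simple singularity. In
particular, there are infinitely many whenever $f\in(x)^3$ and $n\ge3$.

For such $f$, let $G$ be an exact monoidal functor from $\stmod(A)$ to the
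stable category $\mathcal F$ of a Hopf algebra of finite representation type,
over any field. The representable functors on $\mathcal F$ have finite length,
and $M\mapsto\Hom_{\mathcal F}(-,GM)$ is compatible with tensor products. By
Theorem~\ref{nofield}, $G$ vanishes on $\stmod_u(A)$. Thus \emph{there are
nonprojective finite dimensional $A$-modules which are killed by every such
functor}.

\begin{example}
Let $p\ne3$, and let $f$ be the equation of a smooth cubic hypersurface in
$\mathbb P^{n-1}$, with $n\geq3$. Then $k[x]/(\partial f)^2$ vanishes in
degrees above $n+2$, so any power $q\ge n+4$ of $p$ will do. We may take $g=1$
and $\sigma=v_0^2$.

In \eqref{lhs}, the elements $d_2(\xi_i)=\pm\partial_if(v_1,\dots,v_n)$ form a
regular sequence before localisation. So $H^*(A,k)$ modulo nilpotents is
$k[v_0^2,b_1,\dots,b_n]$. The reduced support variety is $\mathbb P^n$, and
$U$ is the complement of a hyperplane. Thus Theorem~\ref{nofield} applies on a
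dense open subset of an irreducible support variety.

If $P$ and $N$ are indecomposable and not isomorphic up to shift, then
\eqref{units} shows that $M_{P,N}\ot M_{N,N}$ and $M_{N,N}\ot M_{P,N}$ are not
stably isomorphic. Indeed, the corresponding functors take values in sums of
shifts of $P$ and of $N$ respectively. Unlike the examples in \cite{BW}, both
factors and both products have the same variety, the single point $u$.
\end{example}

\begin{example}
Let $p=q\ge7$, and let $f_t=x_1^3+x_2^3+x_3^3+tx_1x_2x_3$ with $t^3\ne-27$.
We obtain a family of Hopf algebras of dimension $32p^3$, all with reduced
support variety $\mathbb P^3$.

The $S$-linear monoidal category $\LG_S(f_t)$ determines the algebra
$J=\End(\one)\ot_Sk$. This determines the net of conics spanned by the
$\partial_if_t$, and hence its discriminant curve
\[ 6t^2(x_1^3+x_2^3+x_3^3)=(216+2t^3)\,x_1x_2x_3. \]
The $j$-invariant of this curve is a nonconstant function of $t$. So each of
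the categories $\stmod(A)[\sigma^{-1}]^\natural$ in the family is $S$-linearly
monoidally equivalent to only finitely many of the others.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bal} P. Balmer, \emph{Spectra, spectra, spectra -- tensor triangular
spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol.
10 (2010).

\bibitem{BKS} P. Balmer, H. Krause and G. Stevenson, \emph{Tensor-triangular
fields: ruminations}, Selecta Math. 25 (2019).

\bibitem{BIK} D. Benson, S. B. Iyengar and H. Krause, \emph{A local-global
principle for small triangulated categories}, Math. Proc. Cambridge Philos.
Soc. 158 (2015).

\bibitem{BW} D. Benson and S. Witherspoon, \emph{Examples of support varieties
for Hopf algebras with noncommutative tensor products}, arXiv:1308.5262.

\bibitem{BPW} P. A. Bergh, J. Y. Plavnik and S. Witherspoon, \emph{Support
varieties for finite tensor categories: complexity, realization, and
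connectedness}, J. Pure Appl. Algebra 225 (2021).

\bibitem{BEH} R.-O. Buchweitz, D. Eisenbud and J. Herzog,
\emph{Cohen--Macaulay modules on quadrics}, Lecture Notes in Math. 1273,
Springer, 1987.

\bibitem{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer,
\emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math.
88 (1987).

\bibitem{CM} N. Carqueville and D. Murfet, \emph{Adjunctions and defects in
Landau--Ginzburg models}, Adv. Math. 289 (2016).

\bibitem{D} T. Dyckerhoff, \emph{Compact generators in categories of matrix
factorizations}, Duke Math. J. 159 (2011).

\bibitem{E} D. Eisenbud, \emph{Homological algebra on a complete intersection,
with an application to group representations}, Trans. Amer. Math. Soc. 260
(1980).

\bibitem{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc.
Math. J. 4 (2004).

\bibitem{FPa} E. M. Friedlander and B. J. Parshall, \emph{Support varieties
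for restricted Lie algebras}, Invent. Math. 86 (1986).

\bibitem{FPe} E. M. Friedlander and J. Pevtsova, \emph{$\Pi$-supports for
modules for finite group schemes}, Duke Math. J. 139 (2007).

\bibitem{KR} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link
homology}, Fund. Math. 199 (2008).

\bibitem{K} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface
singularities I}, Invent. Math. 88 (1987).

\bibitem{NVY1} D. K. Nakano, K. B. Vashaw and M. T. Yakimov, \emph{On the
spectrum and support theory of a finite tensor category}, arXiv:2112.11170.

\bibitem{NVY2} D. K. Nakano, K. B. Vashaw and M. T. Yakimov, \emph{The
homological spectrum for monoidal triangulated categories}, arXiv:2506.19946.

\bibitem{NP} C. Negron and J. Pevtsova, \emph{Support for integrable Hopf
algebras via noncommutative hypersurfaces}, arXiv:2005.02965.

\bibitem{PW} J. Y. Plavnik and S. Witherspoon, \emph{Tensor products and
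support varieties for some noncocommutative Hopf algebras}, arXiv:1611.10285.

\bibitem{T} R. Takahashi, \emph{Classifying thick subcategories of the stable
category of Cohen--Macaulay modules}, Adv. Math. 225 (2010).

\end{thebibliography}
\end{document}
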